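\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oM}{\overline M}
\newcommand{\Mslc}{\overline M{}^{\rm slc}}
\newcommand{\Mtor}{\overline M{}^{\rm tor}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}

\title[Compact moduli of Campedelli and Burniat surfaces]
{A short proof of the Alexeev--Pardini theorems\\
on compact moduli of Campedelli and Burniat surfaces}
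\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the description, due to Alexeev and Pardini, of the stable
surface compactifications for Campedelli surfaces with $\pi_1=\bZ_2^3$
and Burniat surfaces with $K^2=6$. In the Burniat case the fan is cut
out by eleven hyperplanes, and every toric degeneration is read off
from a plane polygon. No computer calculation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space of surfaces of general type is compactified by the
space $\Mslc$ of stable surfaces, introduced by Koll\'ar and
Shepherd-Barron \cite{KSB}; see \cite{Kol23}. Few components of $\Mslc$
are known completely. Alexeev and Pardini \cite{AP} determined two of
them, the closures of the following loci:
\begin{enumerate}
\item Campedelli surfaces with $\pi_1=\bZ_2^3$, which are
$\bZ_2^3$-covers of the plane branched in seven lines;
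\item Burniat surfaces with $K^2=6$, which are $\bZ_2^2$-covers of the
sextic del Pezzo surface $\Sigma$ branched in its six lines and in six
conics.
\end{enumerate}
Denote these closures, with the reduced structure, by $\Mslc_{\rm Cam}$
and $\Mslc_{\rm Bur}$. Let $\oM(c)$ be the normalized compactification
for the labeled pairs on $\Sigma$ in which the lines have weight
$\frac12$ and the conics have weight $c$ (Section~\ref{sec:setup}). We
prove the two main theorems of \cite{AP}.

\begin{thmintro}\label{thm:cam}
The GIT quotient $P=(\bP^2)^7/\!/\PGL(3)$ for the symmetric
linearization is smooth and projective, and
$\Mslc_{\rm Cam}\simeq P/\GL(3,\mathbb F_2)$.
\end{thmintro}

\begin{thmintro}\label{thm:bur}
The normalization of $\Mslc_{\rm Bur}$ is $\oM(\frac12)/\Gamma$, where
$\Gamma=C_3\ltimes S_2^4$, and the normalization map is bijective.
There are morphisms
\[
\Mtor=\oM(\tfrac13)\xleftarrow{\ \rho_1\ }\oM(\tfrac25)
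\xleftarrow{\ \rho_2\ }\oM(\tfrac12).
\]
Here $\Mtor$ is the projective toric variety of the fan $\mathfrak F$
of Section~\ref{sec:fan}, and its singular locus consists of $8$
points. The map $\rho_1$ blows up a smooth point, and $\rho_2$ blows up
six disjoint smooth rational curves in the smooth locus.
\end{thmintro}

The hard one is Theorem~\ref{thm:bur}. In \cite{AP} the fan is
assembled from degenerations found one at a time. The family over
$\Mtor$ is given by a second fan, with $96$ rays and $1120$ maximal
cones. A computer calculation matches both fans with the fiber polytope
construction for a set of $46$ points, and the limits of the branch
curves are then computed ray by ray. The covers are treated with the
theory of non-normal abelian covers \cite{AP12}. Another proof, by
matroid tilings, is sketched in the same paper. The later works
\cite{AH,Ale25,JT} take these results as input.

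Our proof rests on three observations.
\begin{enumerate}
\item The fan $\mathfrak F$ is a hyperplane arrangement. Its eleven
walls record when two of six real lines in three directions coincide,
or three meet in a point. It is thus a discriminantal arrangement in
the sense of \cite{MS,BB}.
\item The toric limit is Mumford's degeneration \cite{Mum} for one cell
of this configuration of lines. One inclusion of polygons proves its
stability in all cases at once.
\item The limit covers need not be constructed. There are finitely many
over each limit pair, and Zariski's main theorem then gives the
classifying morphism.
\end{enumerate}

No result of \cite{AP} is used, but several ideas are taken from it:
the intermediate weights, the torus, the nontoric blowups and
contraction, the recovery of the base from the bicanonical system, and
the use of GIT and equivariant deformations for Campedelli surfaces. We
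go into more detail than \cite{AP} at two places. These are the
recovery of the labels from a Burniat cover
(Proposition~\ref{prop:labels}), and the reducible Campedelli surfaces,
where the bicanonical map does not obviously determine the covering
group. The ground field is $\bC$.

\section{Preliminaries}

\subsection{Stable pairs and their limits}

A pair $(Y,B=\sum b_iB_i)$ is \emph{stable} if it is projective and
semi log canonical (slc) and $K_Y+B$ is ample. The $B_i$ are labeled,
and they may be reducible or share components. An \emph{arc} is a germ
$(\Delta,0)$ of a smooth curve, or a map from such a germ; its
\emph{center} is the image of $0$. The central fibers of families
$\cX,\cY$ over $\Delta$ are written $X,Y$. A divisor on a family and
its restriction to a fiber are denoted by the same letter. We use the
following standard results.

\begin{enumerate}
\item[(S1)] Stable pairs with fixed coefficients and volume have a
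projective coarse moduli space. Stable surfaces of fixed volume form a
proper Deligne--Mumford stack. A stable family over a punctured arc has
a stable extension after a finite base change, and the extension is
unique \cite[Chs.~2, 8]{Kol23}.
\item[(S2)] Let $\cY\to\Delta$ be flat, with $\cY$ normal, $B$
horizontal and $K_\cY+B$ $\bQ$-Cartier. Then $(\cY,B+Y)$ is log
canonical (lc) near $Y$ iff the central pair is slc. The family is
stable if moreover $K_\cY+B$ is relatively ample \cite[Ch.~2]{Kol23}.
\item[(S3)] An slc surface is seminormal. It is determined by its
normalization, the conductor, and the gluing involution of the
normalized conductor \cite[\S5.1]{Kol13}.
\item[(S4)] If $(\cY,B)$ is klt and $L=2(K_\cY+B)$ is Cartier, nef and
big over $\Delta$, then $nL$ is relatively free for all $n\gg0$
\cite[Thm.~3.24]{KM}. So $L$ descends to an ample Cartier divisor on
the contraction of the $L$-trivial curves.
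\item[(S5)] On a stable surface $H^i(X,2K_X)=0$ for $i>0$
\cite[Cor.~1.9]{Fuj}.
\end{enumerate}
Suppose that $B$ is supported on smooth, pairwise transversal curves on
a smooth surface. Blowing up the multiple points gives a log
resolution, so
\begin{equation}\label{eq:lc}
\text{the pair is lc}\iff
\text{$B$ has coefficients $\le1$ and point multiplicities $\le2$.}
\end{equation}

The next lemma is well known; versions are used in
\cite{AET,GPSZ,Sch}.

\begin{lemma}\label{lem:extend}
Let $S$ be a normal proper variety, $U\subset S$ a dense open subset,
and $\psi\colon U\to M$ a morphism to a projective scheme. Suppose that
for each $s\in S$ the map $\psi$ has finitely many limits along the
arcs with center $s$ and general point in $U$. Then $\psi$ extends to
$S$. If the extension is injective, it is the normalization of
$\overline{\psi(U)}$.
\end{lemma}

\begin{proof}
Every point in the closure of the graph is reached by such an arc. So
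this closure is finite and birational over $S$, hence isomorphic to
$S$. An injective proper morphism is finite, and in characteristic $0$
it is birational onto its image.
\end{proof}

\subsection{Abelian covers}

Let $\pi\colon\cX\to\cY$ be a $\bZ_2^r$-cover of normal varieties,
projective over an arc. Suppose that its reduced branch divisor $D$
contains no component of $Y$. Then $K_\cX+X=\pi^*(K_\cY+\frac12D+Y)$.
Such a finite pullback is lc iff the original pair is
\cite[Prop.~5.20]{KM}. By (S2),
\begin{equation}\label{eq:hurwitz}
\cX\to\Delta\text{ is stable}\iff
(\cY,\tfrac12D)\to\Delta\text{ is stable}.
\end{equation}
We also recall that a cover of a smooth variety defined by building
data is normal if its total branch divisor is reduced \cite{Par}.

\section{Campedelli surfaces with $\pi_1(X)=\bZ_2^3$}

\subsection{Definitions and the compact parameter space}

Let $G=\bZ_2^3$. Take lines $D_g=\{l_g=0\}$ in $\bP^2$, labeled by
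$0\ne g\in G$. Let $\pi\colon X\to\bP^2$ be the spectrum of the algebra
\begin{equation}\label{eq:algebra}
\cO\oplus\bigoplus_{\chi\ne0}\cO(-2)w_\chi,\qquad
w_\chi w_{\chi'}=w_{\chi+\chi'}\prod_{\chi(g)=\chi'(g)=1}l_g,
\end{equation}
where $\chi,\chi'\in\operatorname{Hom}(G,\bZ_2)$ and $w_0=1$. For
general lines $X$ is a Campedelli surface. It is unchanged by rescaling
the $l_g$ and by relabeling with $\Aut G=\GL(3,\mathbb F_2)$. The
products in \eqref{eq:algebra} give all the divisors $D_g+D_{g'}$ with
$g\ne g'$. Hence the $G$-action determines the labeled lines, also in
families.

Seven lines are GIT semistable iff at most $\frac73$ coincide and at
most $\frac{14}3$ pass through a point, and stable iff the inequalities
are strict \cite[Prop.~4.3]{MFK}. So the two notions agree, and by
\eqref{eq:lc} they say that $(\bP^2,\frac12\sum D_g)$ is lc. The
matrices having every $l_g$ as an eigenvector form a linear space, so
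stabilizers are connected. At stable points they are finite, hence
trivial. Thus $P$ is a smooth projective geometric quotient.

By \eqref{eq:hurwitz}, applied to general arcs, \eqref{eq:algebra} is a
family of stable surfaces over the stable locus, with
$2K_X=\pi^*\cO(1)$. We obtain a proper morphism
\[
\psi\colon P/\Aut G\to\Mslc
\]
with image $\Mslc_{\rm Cam}$. Since $H^0(\cO(-1))=0$, the map $\pi$ is
the bicanonical map.

\subsection{Recovering the covering group}

Call $s\in P$ \emph{special} if for some $g_0$ one has $D_g=D_{g+g_0}$
for all $g\ne0,g_0$. There are then one simple and three double lines,
in general position by stability. So the special points form a single
orbit of $\Aut G$, with stabilizer $S_4$.

\begin{lemma}\label{lem:group}
Given an isomorphism $X_s\to X_{s'}$, either $s$ and $s'$ are both
special, or the isomorphism carries one covering group to the other. In
particular $\psi$ is injective.
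\end{lemma}

\begin{proof}
Identify the surfaces and their bicanonical maps. We get two groups
$G,G'$ acting simply transitively on a general fiber $\Omega$. The
monodromy around a line is the sum of its labels, so both groups
contain the monodromy group $G_0$. Some line is simple, so $G_0\ne0$.
Moreover $|G_0|=2$ iff $s$ is special, and likewise for $s'$.

Assume $|G_0|\ge4$ and let $g\in G\setminus G_0$. Then $D_g=D_{g'}$ is
a double line, and $\langle g\rangle+G_0=G$. There are two points of
$X$ over a general point of this line. Let $\Omega_1\subset\Omega$
consist of the four sheets that meet at one of them. The stabilizers of
this point in $G$ and in $G'$ both act on $\Omega_1$ as the regular
Klein subgroup of $S_4$. So $g$ agrees on $\Omega_1$ with some
$h\in G'$. Both commute with $G_0$, and $G_0\Omega_1=\Omega$. Hence
$g=h$, and $G=G'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cam}}

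It remains to show that $\psi$ is surjective on complete local rings.
Let $X=X_s$ and $A=\Aut X$, and let $N\subset A$ be the normalizer of
$G$. An automorphism commuting with $G$ fixes the labeled lines, hence
the plane, and multiplies the $w_\chi$ by signs compatible with
\eqref{eq:algebra}. So it lies in $G$. It follows that $N/G$ is the
stabilizer of $s$ in $\Aut G$. The group $N$ acts on the family over
$B=\Spec\widehat\cO_{P,s}$, and $G$ acts trivially on $B$.

Let $\Spec R$ be the universal stable deformation space of $X$. The
$N$-equivariant map $B\to\Spec R$ is a closed embedding. Indeed, $X$
has no infinitesimal automorphisms, so a trivial first order
deformation is $G$-equivariantly trivial, and then the lines do not
move. We must prove that $R^A\to\cO(B)^N$ is onto. If $N=A$, this
follows by averaging.

If $N\ne A$, then $s$ is special by Lemma~\ref{lem:group}, and
$|N|=8\cdot24$. The group $A$ acts on the plane through the
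permutations of the three double lines. The kernel acts faithfully on
$\Omega$ and commutes with the monodromy $g_0$. It preserves the three
partitions of $\Omega/g_0$ into two pairs that are defined by the
double lines. So it has order at most $2^4\cdot4$. Thus
$|A|\le6\cdot64=2|N|$, and $N$ has index two.

Take $a\in A\setminus N$. Then $G'=aGa^{-1}$ is normal in $N$ and
different from $G$. Its image in $N/G=S_4$ is therefore the Klein
group, whose nontrivial elements exchange the labels on two of the
three double lines. The space $T_sP$ is the direct sum of the three
planes of first order splittings $l\pm\epsilon l'$ of the double lines,
and an exchange acts on its plane by $-1$. So $G'$ fixes no nonzero
vector of $T_sP$. But $G'$ acts trivially on $aB$. Hence $B\cap aB$ is
the reduced closed point. An $N$-invariant function on $B$ now glues
with its translate to an $A$-invariant function on $B\cup aB$, and this
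lifts to $R^A$ by averaging. \qed

\section{Burniat surfaces with $K_X^2=6$}

\subsection{Set-up and notation}\label{sec:setup}

Let $m_k$, $k\in\bZ/6$, be vectors in a lattice with basis $m_0,m_1$
such that $m_{k-1}+m_{k+1}=m_k$. Their convex hull is a hexagon $Q$,
and $\Sigma$ is its toric surface. Let $\ell_k$ be the curve of the
edge $[m_k,m_{k+1}]$, and put $e_k=\ell_{k-1}\cap\ell_k$. The monomial
$x_k$ of weight $m_k$ defines a conic bundle $\Sigma\to\bP^1$ with
polar divisor $\ell_{k-1}+\ell_k$.

Choose $a_{kj}\in\bC^*$ for $j=1,2$, with $a_{k+3,j}=a_{kj}^{-1}$, and
set
\[
y_{kj}=x_k/a_{kj},\qquad F_{kj}=\{y_{kj}=1\}.
\]
Since $y_{k+3,j}=y_{kj}^{-1}$, there are six conics $F_{ij}$, with
$i\in\bZ/3$. Put
\[
H=\sum\ell_k,\quad F=\sum F_{ij},\quad
D_i=\ell_i+\ell_{i+3}+F_{i1}+F_{i2},\quad D=\sum D_i=H+F.
\]
We call the three divisors $D_i$ the \emph{colors}. In the notation of
\cite{AP}, the curves $\ell_0,\dots,\ell_5$ are
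$R_0,B_3,G_0,R_3,B_0,G_3$, and $F_{0j},F_{2j},F_{4j}$ are
$R_j,G_j,B_j$.

The labeled configurations are parameterized by $T=\Gm^6/\Gm^2$, where
$\Gm^2$ is the torus of $\Sigma$. Let $U\subset T$ be the open set
where $D$ is reduced with normal crossings. Over $U$, the
$\bZ_2^2$-covers with branch data $D_0,D_1,D_2$ form the family of
smooth Burniat surfaces. They have ample $K$, $K^2=6$ and $\chi(\cO)=1$;
see \cite{MLP}.

For rational $c\in(\frac14,\frac12]$, let $\oM(c)$ be the normalization
of the closure of the locus of labeled pairs $(\Sigma,\frac12H+cF)$
over $U$ in the moduli space of stable pairs. The three exchanges
$F_{i1}\leftrightarrow F_{i2}$ and the shift $k\mapsto k+1$ generate
the relabeling group $\Gamma=C_6\ltimes S_2^3=C_3\ltimes S_2^4$. It
acts on $U$ and on $\oM(c)$, and it does not change the covers.

\subsection{The fan $\mathfrak F$}\label{sec:fan}

The \emph{basic characters} of $T$ are the eleven characters
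\[
a_{k1}/a_{k2}\quad(k=0,2,4),\qquad a_{0j}\,a_{2j'}\,a_{4j''}
\]
and their inverses. For a cocharacter $(\alpha_{kj})_{k=0,2,4}$, put
$\delta=\sum\alpha_{kj}$, and let $d_1,d_2,d_3$ be the differences
$\alpha_{k1}-\alpha_{k2}$. The eleven characters become the linear
forms
\[
d_1,\ d_2,\ d_3,\qquad
[S]=\tfrac12\Big(\delta+\sum_{i\in S}d_i-\sum_{i\notin S}d_i\Big),
\quad S\subset\{1,2,3\}.
\]
Let $\mathfrak F$ be the fan cut out by their kernels, and let
$\Mtor\supset T$ be its toric variety. It is projective, since the sum
of the absolute values of the forms is a strictly convex support
function.

\begin{lemma}\label{lem:fan}
$\Mtor$ has exactly $8$ singular points. A point of $\Mtor$ is
determined by the values in $\bP^1$ of the basic characters.
\end{lemma}

\begin{proof}
Consider a chamber in the orthant $d_1,d_2,d_3>0$. The family
$\{S:[S]>0\}$ is closed under enlarging $S$. Changing the sign of
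$\delta$ turns $[S]$ into $-[S^c]$, so we may assume that the family
has at least four members. Up to a cyclic permutation, its minimal
members are then given by the first column below.
\[
\footnotesize
\begin{array}{l|l|l}
\text{minimal }S&\text{forms}&\text{rays }(\delta,d_1,d_2,d_3)\\ \hline
\emptyset&d_1,\,d_2,\,d_3,\,[\emptyset]&
(1,1,0,0),(1,0,1,0),(1,0,0,1),(2,0,0,0)\\
1,\,2,\,3&[1],\,[2],\,[3],\,-[\emptyset]&
(1,1,0,0),(1,0,1,0),(1,0,0,1),(1,1,1,1)\\
1,\,3&[1],\,[3],\,d_2,\,-[2]&
(1,1,0,0),(1,0,0,1),(1,1,1,1),(0,1,0,1)\\
3,\,12&[3],\,[12],\,-[2],\,-[1]&
(1,0,0,1),(1,1,1,1),(0,1,0,1),(0,0,1,1)\\
3&d_1,\,d_2,\,[3],\,-[12]&
(0,1,0,1),(0,0,1,1),(1,0,0,1),(-1,0,0,1)\\
12,\,13,\,23&-[i],\ \delta-[i]\ \ (i=1,2,3)&
(\pm1,1,1,1),(0,1,1,0),(0,1,0,1),(0,0,1,1)
\end{array}
\]
The second column includes $[S]$ for the minimal members and $-[S]$ for
the maximal non-members; note that $[S^c]=\delta-[S]$. The identity
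$[S]-[S']=\sum_Sd_i-\sum_{S'}d_i$ writes each $d_i$ as a sum of listed
forms. So these forms cut out the chamber. They also generate the
character lattice, because the $d_i$ and any one $[S]$ do.

In the first five rows the forms are therefore a basis, and the chart
is $\mathbb A^4$. In the last row $\delta,[1],[2],[3]$ is a basis, and
the six forms embed the chart as the cone over the Segre threefold
$\bP^1\times\bP^2$. This chamber occurs once in each of the $8$
orthants. Finally, the values of the basic characters at a point
determine a chart containing it and its coordinates in that chart.
\end{proof}

The last column is the list of cones whose $\Gamma$-orbits define the
fan in \cite{AP}. So the two fans agree.

\subsection{Toric degenerations}

Take an arc in $\Mtor$ with center $s$ and general point in $T$. Let
$R$ be its local ring, with valuation $\nu$ and uniformizer $t$.
Represent the arc by rational functions $a_{kj}$ on $\Delta$. For $u$
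in the real plane dual to that of $Q$, put
\[
\nu_u(ax^m)=\nu(a)+\langle m,u\rangle,\qquad u_k=\langle m_k,u\rangle.
\]
Thus $u_0+u_2+u_4=0$. For $k=0,2,4$, let $p_k\le q_k$ be the numbers
$\nu(a_{k1}),\nu(a_{k2})$, breaking ties by the order of $j$. For each
of the six conics we \emph{select} one of the two functions
$y_{kj}^{\pm1}$, in such a way that
\[
\Pi=\{u:\nu_u(y)\ge0\text{ for all selected }y\}
\]
is the following nonempty polygon.
\begin{itemize}
\item \emph{Balanced case}, $\sum p_k\le0\le\sum q_k$. Here
$\Pi=\{p_k\le u_k\le q_k\}$, possibly a segment or a point. Each of the
six vectors $m_k$ is the weight of one selected $y$.
\item \emph{Unbalanced case}, $\sum p_k>0$, resp.\ $\sum q_k<0$. Here
$\Pi$ is the triangle $\{u_k\le p_k\}$, resp.\ $\{u_k\ge q_k\}$. The
weights are the odd, resp.\ even, $m_k$, each taken twice.
\end{itemize}

Any two independent $m_k$ form a basis, so the vertices of $\Pi$ are
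lattice points. At a vertex $u$, call a selected $y$ \emph{tight} if
$\nu_u(y)=0$. The tight weights generate the normal cone $\sigma_u$,
the set of $m$ whose minimum on $\Pi$ is attained at $u$. A vertex of
$Q$ in the open cone spanned by two independent vertices is their sum.
Hence
\begin{equation}\label{eq:key}
\text{every $m_k\in\sigma_u$ is a tight weight or a sum of two tight
weights.}
\end{equation}

Let $\cY\to\Delta$ be the Proj of the graded $R$-algebra whose part of
degree $n$ is spanned by the monomials $t^bx^m$ with $m\in nQ$ and
$\nu_u(t^bx^m)\ge0$ on $\Pi$. This is a toric degeneration of $\Sigma$,
and its standard properties are as follows. The fiber $Y$ is reduced
and deminormal. Its components $V_u$ are the toric surfaces of the
polygons $Q_u=Q\cap\sigma_u$, and $\nu_u$ is the order of vanishing
along $V_u$. The toric boundary of $\cY$ is $Y+H$. The origin lies in
every $Q_u$ and at distance one from each side of $Q$, so $H$ is the
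divisor of the section $1$ of $\cO(1)$. Thus $H$ is Cartier and ample,
and $K_\cY\sim-H$. A component contains $1$, $2$, $3$ or $6$ of the
curves $\ell_k$. Accordingly, $H$ embeds it as a plane, a smooth
quadric, a cubic scroll or $\Sigma$.

Consider the monomials of weight $m_k$ of the form $y$ or $yy'$, with
$y,y'$ selected. Let $z_k$ be one that divides all the others over $R$.
By \eqref{eq:key}, $z_k$ is nonzero on $V_u$ exactly when
$m_k\in\sigma_u$, that is, when $e_k\in V_u$. For $m=bm_k+b'm_{k+1}$
with $b,b'\ge0$, put $z^m=z_k^bz_{k+1}^{b'}$. It is nonzero on the
component containing $\ell_k$. So the $z^m$ with $m\in nQ$ are an
$R$-basis in degree $n$.

A selected $y_{kj}$ equals $\gamma_{kj}z_k$ with $\gamma_{kj}\in R$.
The function $1-y_{kj}$ does not vanish identically on any component or
double curve of $Y$. Therefore
\begin{equation}\label{eq:F}
F_{kj}=\dv(1-y_{kj})+\ell_{k-1}+\ell_k\quad\text{on }\cY.
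\end{equation}
On $Y$ this is the member with $\lambda=\gamma_{kj}(0)$ of the family
\[
F_k(\lambda)=\dv(1-\lambda z_k)+\ell_{k-1}+\ell_k,\qquad\lambda\in\bC.
\]
For $\lambda\ne0$, the divisor $F_k(\lambda)$ consists of one curve on
each component containing $e_k$, and this curve meets the open orbit.

\begin{proposition}\label{prop:toric}
\begin{enumerate}
\item The surface $Y$ with its labeled curves depends only on $s$. We
call it the \emph{toric limit} at $s$.
\item $F$ is Cartier, and $K_\cY+\frac12H+cF\sim_\bQ(2c-\frac12)H$.
\item For $c\le\frac12$ the pair $(Y,\frac12H+cF)$ is slc, except at
points of the open orbits that lie on more than $2/c$ of the six conics.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The selection and the choice of the $z_k$ depend only on the signs
of the valuations of the basic characters. So they depend only on the
cone $\tau$ of the orbit of $s$. The elements $\gamma_{kj}$ and
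$z^mz^{m'}/z^{m+m'}$ of $R$ are thus characters of $T$ determined by
$\tau$. They are nonnegative on every lattice point in the relative
interior of $\tau$, so they are regular at $s$. Their values at $s$
determine the graded ring of $Y$ and the curves.

(2) Let $f=\prod(1-y)$, the product over the selected $y$. In both
cases, adding the equations \eqref{eq:F} gives $F=\dv f+2H$.

(3) Let $V=V_u$. The Newton polygon of $f|_V$ is the Minkowski sum of
the segments $[0,m_k]$ over the tight $y$. By \eqref{eq:key},
\[
\operatorname{Newton}(f|_V)\supset Q_u.
\]
The sides of $Q_u$ are parallel to sides of $Q$, so there is a toric
birational morphism $g\colon\Sigma\to V$. Take a boundary curve of
$\Sigma$, and let $b\ge0$ be its multiplicity in $g^*H$. By the
inclusion, $f$ has order at most $-b$ along it. So its multiplicity in
$g^*F$ is at most $b$.

The log canonical divisor restricts to
$(K_V+\partial V)-\frac12H+cF$, where $\partial V$ is the toric
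boundary. In the crepant pullback to $\Sigma$, our curve therefore has
coefficient at most $1-\frac b2+cb\le1$. The other curves in this
pullback are smooth conics of weight $c$, at most two from each pencil.
Conics from different pencils do not meet on the boundary. Now apply
\eqref{eq:lc}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\varphi\colon Y\to Y'$ be an isomorphism of the toric limits at
$s$ and $s'$, with $\varphi(\ell_k)=\ell'_k$ for all $k$.
\begin{enumerate}
\item If $\varphi$ preserves $F_{i1}+F_{i2}$, it preserves the two
summands up to order.
\item If $\varphi$ preserves every $F_{ij}$, then $s=s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component is identified by the $\ell_k$ on it, and a double curve by
the $e_k$ on it. So $\varphi^*z'_k$ and $z_k$ have the same divisor on
each component containing $e_k$, and they are proportional there. If
there are two such components, the constants agree, because $z_k\ne0$
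on their common curve. Thus $\varphi$ identifies the families
$F_k(\lambda)$ on $Y$ and $Y'$.

Distinct members $F_k(\lambda)$ have no common component. The product
$z_kz_{k+3}$ has weight zero, so it is constant on $Y$. The divisors
$F_k(\lambda)$ and $F_{k+3}(\mu)$ have a common component only if
$\lambda z_k\cdot\mu z_{k+3}=1$, and then they are equal. This proves
(1). In case (2) it also shows that $\varphi^*y'_{kj}=y_{kj}$ on every
component, for all $k,j$, where the constants $0$ and $\infty$ are
allowed.

Let $\chi$ be a basic character with $\nu(\chi)\ge0$ on the arc
defining $Y$. It is a product $y_{kj}y_{k+3,j'}$ or
$y_{kj}y_{k+2,j'}y_{k+4,j''}$. We claim that all its factors have
$\nu_u\ge0$ at some $u\in\Pi$.

For two factors, with $k$ even, the condition is $p_k\le u_k\le q_k$.
It holds on all of $\Pi$ in the balanced case, and on a side of the
triangle otherwise. For three factors there is a corner $r$ of the box
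$\prod[p_k,q_k]$ such that either $\sum r_k\ge0$ and the condition is
$u\le r$, or $\sum r_k\le0$ and the condition is $u\ge r$. In the
balanced case take a point with coordinate sum zero on the segment
$[p,r]$, resp.\ $[r,q]$. In the unbalanced case any point of $\Pi$
works.

None of the functions $\nu_u(y_{kj})$ changes sign on $\Pi$. So the
points in the claim form a face, and we can take $u$ to be a vertex. No
factor of $\chi$ is identically $\infty$ on $V_u$. Hence both $\chi(s)$
and $\chi(s')$ equal the product of the restricted factors. By
Lemma~\ref{lem:fan}, $s=s'$.
\end{proof}

\subsection{Nontoric degenerations}\label{sec:nontoric}

Let $A\subset(\bP^1)^6$ be the set of $(a_{kj})_{k=0,2,4}$ with at most
one coordinate in $\{0,\infty\}$. The group $\Gm^2$ acts freely on $A$,
and we get charts on the quotient by normalizing two coordinates from
different pencils to $1$. This quotient is the smooth open subset
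$S_0\subset\Mtor$ given by the twelve rays in the orbit of $(1,1,0,0)$.
For an arc centered in $S_0$ the polygon $\Pi$ is a point, so the toric
limits are the fibers of the smooth family
\[
(\Sigma\times A)/\Gm^2\to S_0.
\]

Suppose that five conics meet the open orbit of a component $V_u$ of a
toric limit. Then five $y$ are tight at $u$, and translation by $t^u$
makes five of the six $a_{kj}$ units. So $s\in S_0$. By
Proposition~\ref{prop:toric}, the toric limits outside $S_0$ are stable
for all $c\in(\frac14,\frac12]$.

In the family over $S_0$, the six functions $y_{kj}$, $k=0,2,4$,
identify the complement of $H$ with $A$. So the six divisors $F_{ij}$
cross normally there. All six meet in one point, which lies over
$1\in T$. Any five meet along a $\bP^1$ that maps isomorphically onto a
smooth curve in $S_0$. We get six curves $C_1,\dots,C_6$. They meet
only at $1$, with distinct tangents, because an element of $\Gm^2$ or
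of its Lie algebra that fixes four of the six coordinates is trivial.
Put
\[
M_1=\Bl_1\Mtor,
\]
and let $M_2$ be the blowup of $M_1$ along the six disjoint strict
transforms of these curves. Both blowups are covered by the same
operation on families.

\begin{lemma}\label{lem:plane}
Let $f\colon\cY\to S$ be a flat family of surfaces over a smooth base.
Let $F_1,\dots,F_n$ be relative Cartier divisors crossing normally
along their intersection $W$. Assume that $W$ lies in the smooth locus
of $f$ and maps isomorphically onto a closed subvariety $Z$. Assume
that at each $p\in W$ the $F_i$ cut smooth curves on the fiber $Y$,
with at least three distinct tangents.

Let $S'=\Bl_ZS$, with exceptional divisor $E$, and let $\cY'$ be the
blowup of $\cY\times_SS'$ along $W\times_ZE$. Then $\cY'\to S'$ is
flat, and its fiber over $e\in E$ is the normal crossing surface
$\Bl_pY\cup\bP^2$. The strict transforms of the $F_i$ cut the strict
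transforms of the curves on $\Bl_pY$, and lines on $\bP^2$. Moreover:
\begin{enumerate}
\item these lines have no common point, and the divisors cross normally
in $\cY'$ at the points of $\bP^2$ off the double line;
\item for given $p$, the plane with its double line and its $n$ labeled
lines determines~$e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $Z=\{b=0\}$, where $b=(b_1,\dots,b_{n-2})$, and
$W=\{\xi=\eta=b=0\}$, where $\xi,\eta$ are fiber coordinates. Local
equations $w_1,\dots,w_n$ of the $F_i$ also generate the ideal of $W$.
On $S'$ write $b=\tau\beta$, with $E=\{\tau=0\}$. We blow up
$(\xi,\eta,\tau)$, which gives flatness and the stated fibers.

The chart with fiber coordinates $\xi/\tau,\eta/\tau$ is also a chart
of $\Bl_W\cY$. It identifies our $\bP^2$ with the plane
$\bP(df^{-1}(e))$ in the projectivized normal space $\bP^{n-1}$ of $W$
at $p$. The double line is $\bP(T_pY)$, and the other lines are cut by
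the coordinate hyperplanes $dw_i=0$. This gives (1).

An isomorphism of two such labeled planes fixes three points of the
double line. So it lifts to a linear map $df^{-1}(e)\to df^{-1}(e')$
that is the identity on $T_pY$. It preserves each $dw_i$ up to a
scalar, and the scalar is $1$ since $dw_i|_{T_pY}\ne0$. The two
subspaces therefore coincide, which gives (2).
\end{proof}

Apply the lemma with $n=6$ and $Z=\{1\}$. On $\Bl_p\Sigma$, conics from
different pencils become disjoint. So now no six of the divisors meet,
and five meet only along the strict transforms of the six curves
$\bP^1$, in the smooth locus of the family. Apply the lemma to each of
these with $n=5$. After that no five meet. At most two conics pass
through a point of a double curve, and nothing has changed near $H$. By
\eqref{eq:lc}, the fibers over $M_1$ are slc for $c\le\frac25$, and
those over $M_2$ are slc for $c\le\frac12$.

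The new fibers are chains $\Bl_p\Sigma\cup\bP^2$ or
$\Bl_p\Sigma\cup\Bl_q\bP^2\cup\bP^2$. Write $h$ for the class of a line
and $E_p,E_q$ for the exceptional curves, and let $n\in\{5,6\}$ be the
number of conics through the point that was blown up. The restrictions
of $K_Y+\frac12H+cF$ are
\[
\begin{array}{ll}
(nc-2)h&\text{on }\bP^2,\\
(6c-2)h-(5c-2)E_q&\text{on }\Bl_q\bP^2,\\
(2c-\frac12)H-(nc-2)E_p&\text{on }\Bl_p\Sigma.
\end{array}
\]
The cone of curves of the quintic del Pezzo surface $\Bl_p\Sigma$ is
spanned by $E_p$, the $\ell_k$, and the strict transforms of the three
conics through $p$. The degrees on these curves are $nc-2$,
$2c-\frac12$ and $1-(n-4)c$. Hence the fibers over $M_1$ are stable for
$\frac13<c\le\frac25$. Those over $M_2$ are stable for
$\frac25<c\le\frac12$, with one exception.

The exception is $c=\frac12$ over $1\in T$. There the Cartier divisor
\[
L=2K+D
\]
is nef, and it is trivial exactly on the three disjoint $(-1)$-curves
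$F_{i1}=F_{i2}$ of $\Bl_p\Sigma$. Contracting them gives a del Pezzo
surface of degree $8$ with $L^2=2$. This is a smooth quadric, and the
double curve is a conic on it. We call it the \emph{contracted
component}.

Pull the family back to an arc with such a center and with general
point in $U$. By (S2) the pair $(\cY,\frac12D+Y)$ is lc. The general
fiber is klt, so $(\cY,\frac12D)$ is klt. By (S4) the three curves can
be contracted in $\cY$, and the result is a stable family on which $L$
is Cartier. Its central fiber is seminormal, so it is $Y$ with
$\Bl_p\Sigma$ replaced by the quadric. In particular it depends only on
the center of the arc.

\subsection{The moduli spaces $\oM(c)$}

\begin{theorem}\label{thm:pairs}
The space $\oM(c)$ is $\Mtor$ for $\frac14<c\le\frac13$, it is $M_1$
for $\frac13<c\le\frac25$, and it is $M_2$ for $\frac25<c\le\frac12$.
\end{theorem}

\begin{proof}
In each range we have found the stable limit along every arc with
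general point in $U$, and it depends only on the center. By
Lemma~\ref{lem:extend} it suffices to show that the labeled limit
determines the center.

An isomorphism of labeled limits lifts to the surfaces before the
contraction: blow up the three points where the $F_{ij}$ meet the
contracted component. The inserted components are those containing no
$\ell_k$. Blowing them down in turn, we get an isomorphism of toric
limits. By Lemma~\ref{lem:rigid}(2) the centers have the same image in
$\Mtor$. By Lemma~\ref{lem:plane}(2), applied to each blowup, they are
equal.
\end{proof}

\subsection{Degenerate Burniat surfaces}

Let $(Y_s,\frac12D)$ be the pair of a point $s\in\oM(\frac12)$. A
\emph{limit over $s$} is a stable limit of smooth Burniat surfaces
along an arc with center $s$ and general point in $U$. Put
$G=\bZ_2^2$.

\begin{lemma}\label{lem:finite}
A limit $X$ over $s$ has a $G$-action with quotient
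$\pi\colon X\to Y_s$. Over the smooth locus of $Y_s$, the three
intermediate double covers are flat, with branch divisors $D-D_i$.
There are only finitely many limits over $s$.
\end{lemma}

\begin{proof}
After a base change, let $\cX\to\Delta$ be the stable model. By
uniqueness, $G$ acts on it. No involution fixes a component of $X$
pointwise: at a general point of the component $t$ is an invariant
coordinate, so the involution would act trivially on the tangent space
of $\cX$. By \eqref{eq:hurwitz}, $\cY=\cX/G$ is the stable model of the
pairs. So $X/G=Y_s$. Where $Y_s$ is smooth, so is $\cY$, and there the
normal double covers have the form $w^2=f_i$ with $\dv f_i=D-D_i$.

In particular $\pi$ is \'etale of degree $4$ off
$D\cup\operatorname{Sing}Y_s$. The components of this open set have
finitely generated fundamental groups, so there are finitely many
possibilities for the normalization of $X$. The conductor lies over
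$D\cup\operatorname{Sing}Y_s$, and the gluing involution commutes with
the finite map to $Y_s$. This leaves finitely many choices for both,
and we conclude by (S3).
\end{proof}

\begin{lemma}\label{lem:descend}
An isomorphism $X\to X'$ of limits over $s$ and $s'$ descends to an
isomorphism $\varphi\colon Y_s\to Y_{s'}$. On each component, $\varphi$
preserves the colors up to a permutation. The permutations on a
contracted component and on its neighbor are the same.
\end{lemma}

\begin{proof}
Write $Y=Y_s$. The divisor $L$ is Cartier on $\cY$, and
$2K_\cX=\pi^*L$. Semicontinuity gives
$h^0(Y,L)\ge h^0(-K_\Sigma)=7$, and (S5) gives
$h^0(2K_X)=\chi(2K_X)=7$. So $|2K_X|=\pi^*|L|$.

The system $|L|$ maps $Y$ birationally onto its image. For a toric
limit we have $L\sim H$, and the sections $1,z_0,\dots,z_5$ embed the
components with distinct images. Otherwise $Y$ is a chain of surfaces
on which $L$ is very ample, of degrees $(5,1)$, $(2,4)$ or $(2,3,1)$.
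They are glued along lines or conics, which are linearly normal. So
every section on a component extends to $Y$, and the components are
again embedded with distinct images.

Fix a general $\theta_0\in H^0(2K_X)$. A section $\theta\in H^0(2nK_X)$
is thus $G$-invariant iff $\theta/\theta_0^n$ is constant on the
general fibers of the bicanonical map. This condition does not refer to
$G$. Since $Y$ is the Proj of the invariant ring, the isomorphism
descends.

Over a connected open set where $G$ acts freely, a deck transformation
is determined by its action on one fiber. On that fiber $G$ is the
unique regular Klein subgroup of $S_4$. So over such a set the
isomorphism carries one covering group to the other. Over each
component it therefore permutes the three double covers, hence the
divisors $D-D_i$, and hence the colors.

For the last statement it suffices to show that $G$ acts freely over a
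general point of the double conic. On the quadric, $D-D_i$ has type
$(2,2)$ and the conic has type $(1,1)$. The branch class of a double
cover is even, so the normalized cover of the quadric is unramified
along the conic. A point of $X$ over a general point of the conic has
at most two branches. It has at least one over each branch of $Y$,
because $\pi$ is open. So it has exactly one branch over the quadric,
and the fiber consists of four points.
\end{proof}

\begin{proposition}\label{prop:labels}
If limits over $s$ and $s'$ are isomorphic, then $s'\in\Gamma s$.
\end{proposition}

\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lem:descend}. It preserves $D$, hence
$L$ and the degrees of components and curves. We show that it preserves
all labels after a relabeling from $\Gamma$. The claim then follows
from the injectivity proved in Theorem~\ref{thm:pairs}. There are three
kinds of surfaces $Y=Y_s$, distinguished by their components and double
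curves.

\smallskip
\emph{(a) $Y$ has a component $V=\Sigma$ or $\Bl_p\Sigma$.} The
$\ell_k$ are the lines on $V$ that miss the double locus. We have
\[
D_i\cdot\ell_k=1,\ -1,\ 3\quad\text{for}\quad
k\equiv i-1,\ i,\ i+1\pmod3.
\]
So the unordered colors determine the cyclic order of the $\ell_k$.
After a shift, $\varphi$ preserves each $\ell_k$, and then each color
on $V$. The curves on an inserted component continue those on the
preceding one, so $\varphi$ preserves each $F_{i1}+F_{i2}$. The two
summands coincide along the chain until they separate, and after that
at most one of them continues. Hence they are determined up to order by
their sum.

\smallskip
\emph{(b) $Y$ has a contracted component.} On it $D=H$, and two of the
$\ell_k$ are adjacent iff they meet off the conic. The contracted curve
$F_{i1}=F_{i2}$ met $\ell_{i+1}$ and $\ell_{i+4}$. So its image lies on
color $i+1$ in the quadric, and on color $i$ in the neighboring
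component. By Lemma~\ref{lem:descend}, the permutation of colors
commutes with $i\mapsto i+1$. Thus $\varphi$ acts on the hexagon by a
rotation, and we finish as in (a).

\smallskip
\emph{(c) $Y$ is a reducible toric limit.} Let $V$ be a component.
Shift the indices so that it contains $\ell_0,\dots,\ell_{n-1}$, where
$n=\deg V\le3$. Its double locus meets $H$ in $e_0$ and $e_n$. By
\eqref{eq:F}, the classes of the colors on $V$ are as follows.
\[
\begin{array}{l|ccc}
&D_0&D_1&D_2\\ \hline
\text{balanced, }n=1&2\ell_0&\ell_0&0\\
\text{balanced, }n=2&2\ell_0&\ell_0+2\ell_1&\ell_1\\
\text{balanced, }n=3&3\ell_0&\ell_0+2\ell_1&2\ell_0+\ell_1\\
\text{unbalanced, }n=2&3\ell_0&\ell_1&2\ell_1
\end{array}
\]
The unbalanced case is the only one with a quadric on which all colors
have square zero. In that case $e_2$ is the point where the unique
color of degree one meets the double locus of $V$.

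In the balanced case, we claim that $e_0$ is the only point of the
double locus of $V$ lying on two colors of $V$. The function $z_k$
vanishes on a double curve unless $m_k$ lies on its edge, and all $z_k$
vanish where two double curves meet. This excludes every point other
than $e_0$ and $e_n$. It also shows that $F_1(\lambda)$ cuts the same
divisor as $\ell_0+\ell_1$ on the double curve through $e_0$. So $e_0$
lies on colors $0$ and $1$. In the same way $e_n$ lies on $\ell_{n-1}$
and on $F_{n-1}(\lambda)$. These have the same color, and by
\eqref{eq:lc} no further curve of $D$ passes through $e_n$ on $V$. This
proves the claim.

In either case we have characterized one specified end of the chain
$H\cap V$, on every component $V$. The last point of one chain is the
first point of the next, so both ends are characterized. On a plane, a
smooth quadric or a cubic scroll, $H\cap V$ is the only chain of $n$
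lines from $e_0$ to $e_n$ that is not in the double locus. Hence
$\varphi$ preserves $H$ with its cyclic order, and after a shift it
preserves each $\ell_k$. The three classes in each row of the table are
distinct, so $\varphi$ preserves each color. Now apply
Lemma~\ref{lem:rigid}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bur}}

The statements on $\Mtor$, $\rho_1$ and $\rho_2$ follow from
Lemma~\ref{lem:fan}, Theorem~\ref{thm:pairs} and the definition of
$M_1$ and $M_2$. By Lemmas~\ref{lem:finite} and \ref{lem:extend}, the
map $U\to\Mslc$ extends to $\oM(\frac12)$, with image
$\Mslc_{\rm Bur}$. It is $\Gamma$-invariant, so it factors through the
normal variety $\oM(\frac12)/\Gamma$. The induced map is injective by
Proposition~\ref{prop:labels}. By Lemma~\ref{lem:extend} it is the
normalization of $\Mslc_{\rm Bur}$, which is therefore bijective. \qed

\end{document}
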